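\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\IO}{IO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\FP}{FP}
\newcommand\Z{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cH{\mathcal{H}}
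\newcommand\ve{\varepsilon}
\newcommand\ext{{\textstyle\bigwedge^2}}

\title{Finite generation of the second homology group of $\IA_n$,\\
without a presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Day and Putman proved that $\HH_2(\IA_n)$ is a finitely generated
$\GL_n(\Z)$-module, where $\IA_n$ is the Torelli subgroup of $\Aut(F_n)$.
We give a half-page proof of their theorem. We also give a computer-free
proof of its explicit form, which shows that three of their nine families
of generators suffice. All three are represented by tori.
\end{abstract}

\section{Introduction}

Let $F_n$ be the free group on $x_1,\ldots,x_n$. Abelianizing $F_n$ gives
an extension
\[1 \longrightarrow \IA_n \longrightarrow \Aut(F_n) \longrightarrow
\GL_n(\Z) \longrightarrow 1,\]
whose kernel is called the \emph{Torelli subgroup}. Nielsen
\cite{Nielsen1} showed that $\IA_2=\Inn(F_2)$, and Magnus \cite{Magnus}
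found a finite generating set for every $\IA_n$. In degree two finiteness
can fail: $\HH_2(\IA_3)$ has infinite rank, by Bestvina--Bux--Margalit
\cite{BBM}.

\paragraph{Finiteness as a module.}
Church--Farb \cite{CF} conjectured that the homology groups of $\IA_n$
become finitely generated once the action of $\GL_n(\Z)$ is taken into
account. Day--Putman \cite[Theorem A]{DP} proved this in degree two.

\begin{maintheorem}[Finite generation]\label{thm:A}
For every $n\geq 2$, the $\GL_n(\Z)$-module $\HH_2(\IA_n)$ is finitely
generated.
\end{maintheorem}

Their proof constructs an infinite recursive presentation of $\IA_n$. It
depends on a companion paper and on extensive computer verification. Our
proof, which is all of \S\ref{sec:A}, applies one standard lemma four
times to a chain complex coming from a finite presentation of $\Aut(F_n)$.

\paragraph{Explicit generators.}
Day--Putman also list generators. These form nine families H1--H9 of
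surfaces of genus at most three \cite[Theorem 6.1]{DP}. The argument of
\S\ref{sec:A} does not name any generators, so we recover their list by a
second, independent argument.

For a word $w$ not involving $x_i$, and for $j\neq i$, define
automorphisms
\[L_{i,w}\colon x_i\mapsto wx_i,\qquad R_{i,w}\colon x_i\mapsto x_iw^{-1},
\qquad C_{ij}\colon x_i\mapsto x_jx_ix_j^{-1},\]
each fixing the other basis elements. Commuting elements $f,g$ of a group
$G$ define a map $\Z^2\to G$, and hence a class $T(f,g)\in\HH_2(G)$. This
class is alternating, and additive in each variable. The \emph{basic tori}
are the following finitely many classes in $\HH_2(\IA_n)$.
\begin{itemize}
\item[T1.] $T(C_{ab},C_{cd})$, with distinct indices except that $b=d$ is
allowed.
\item[T2.] $T(L_{a,[x_b,x_c]},R_{a,[x_d,x_e]})$, with $b\neq c$, $d\neq e$
and $a\notin\{b,c,d,e\}$.
\item[T3.] $T(C_{cb}C_{ab},C_{ca})$, with distinct indices.
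\end{itemize}
They belong to the families H1, H2 and H4 of \cite{DP}, respectively. The
next theorem therefore implies \cite[Theorem 6.1]{DP}.

\begin{maintheorem}[Tori generate]\label{thm:B}
For every $n\geq 2$, the basic tori generate $\HH_2(\IA_n)$ as a
$\GL_n(\Z)$-module.
\end{maintheorem}

\begin{remark}
A basic torus involves at most five indices. Hence the image of
$\HH_2(\IA_n)$ generates the $\GL_{n+1}(\Z)$-module $\HH_2(\IA_{n+1})$ for
$n\geq 5$; this is \cite[Theorem B]{DP}, proved there for $n\geq 6$. We do
not reprove the presentation of $\IA_n$ given in \cite{DP}, since neither
argument needs it.
\end{remark}

\paragraph{Earlier work.}
As noted in \cite{DP}, the case $n=3$ of Theorem \ref{thm:A} is in Baker's
thesis. The closest precedent for \S\ref{sec:A} is the work of
Kassabov--Putman \cite{KP} on the Torelli group of a surface. They
also pass finiteness properties of modules along exact sequences, but they
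start from an equivariant presentation of the Torelli group, obtained from
an infinite presentation due to Putman. Our point is that a finite
presentation of the ambient group can replace this input. The homological
algebra is standard \cite{Bieri}, and the hypotheses resemble those of the
1-2-3 theorem \cite{BBMS}. Gaifullin \cite{Gaifullin} recently used
finiteness properties of $\mathrm{Mod}_g$ and $\mathrm{Sp}_{2g}(\Z)$ to
control coinvariants of the homology of Torelli groups; for finite
generation of $\HH_2$ as a module he quotes \cite{KP}.

For Theorem \ref{thm:B} we keep from \cite{DP} the plan of inducting
through stabilizers in a complex whose quotient is a complex of frames in
$\Z^n$. Treating $\HH_1(\IA_n)$ as a coefficient system in such an argument
goes back at least to Miller--Patzt--Wilson \cite{MPW}. Tori of type T2
appear in \cite{BBM}. The induction on height in \S\ref{sec:three} is
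modeled on those of Maazen \cite{Maazen} and Church--Putman \cite{CP}.

\paragraph{Idea of the second proof.}
The vertices of the complex in \cite{DP} are conjugacy classes of primitive
elements, whose stabilizers are difficult groups. We use free factors of
rank $n-1$ instead. The stabilizer of one of these is an extension of
$\IA_{n-1}$ by an explicit subgroup of $F_{n-1}\times F_{n-1}$, and its
$\HH_2$ can be generated by hand. The obstruction to generating
$\HH_2(\IA_n)$ by stabilizers is then a problem in linear algebra over
$\Z$.

\paragraph{Outline.}
Theorem \ref{thm:A} is proved in \S\ref{sec:A}. The rest of the paper
concerns Theorem \ref{thm:B}. We collect tools in \S\ref{sec:tools}. In
\S\ref{sec:gens} we reduce the theorem to two propositions and prove the
first of them. The second is proved in \S\ref{sec:reduce}.

\section{Finite generation}\label{sec:A}

Set $\Lambda=\Z[\GL_n(\Z)]$. A $\Lambda$-module has \emph{type
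$\FP_\infty$} if it has a resolution by finitely generated projective
modules. Such a module is in particular finitely generated. We use three
classical facts.
\begin{itemize}
\item $\Aut(F_n)$ is finitely presented (Nielsen \cite{Nielsen2}).
\item $\HH_1(\IA_n)$ is free abelian of finite rank. This follows from
Magnus's theorem; see \S\ref{sec:johnson}.
\item The trivial $\Lambda$-module $\Z$ has type $\FP_\infty$, as it does
for every arithmetic group (Raghunathan, Borel--Serre; see
\cite[VIII.5 and VIII.9]{Brown}).
\end{itemize}

\begin{lemma}\label{lem:fp}
\textup{(i)} A $\Lambda$-module $V$ that is free abelian of finite rank has
type $\FP_\infty$.
\textup{(ii)} The kernel of a surjection between modules of type
$\FP_\infty$ has type $\FP_\infty$.
\end{lemma}

\begin{proof}
For (i), tensor a finitely generated projective resolution of $\Z$ with
$V$ over $\Z$, using the diagonal action. The terms remain finitely
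generated and projective, because $g\otimes v\mapsto g\otimes g^{-1}v$
identifies $\Lambda\otimes V$ with $\Lambda^{\operatorname{rank}V}$.

For (ii), lift the surjection to a map $P_\ast\to Q_\ast$ of finitely
generated projective resolutions. Its mapping cone
$\cdots\to P_1\oplus Q_2\to P_0\oplus Q_1\to Q_0\to 0$ has homology only at
$P_0\oplus Q_1$, and that homology is the kernel. The map to $Q_0$ is
therefore onto, so it splits. Replacing the last two terms by the kernel of
this map gives the required resolution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take a finite $2$-complex with fundamental group $\Aut(F_n)$, and let $Y$
be its cover with fundamental group $\IA_n$. The deck group is $\GL_n(\Z)$,
so the cellular chain groups $C_0,C_1,C_2$ of $Y$ are finitely generated
free $\Lambda$-modules. Writing $Z_i$ and $B_i$ for cycles and boundaries,
we have
\begin{align*}
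B_0&=\ker(C_0\twoheadrightarrow\Z),&
Z_1&=\ker(C_1\twoheadrightarrow B_0),\\
B_1&=\ker(Z_1\twoheadrightarrow\HH_1(\IA_n)),&
Z_2&=\ker(C_2\twoheadrightarrow B_1).
\end{align*}
By Lemma \ref{lem:fp}, the modules $B_0$, $Z_1$, $B_1$ and $Z_2$ in turn
have type $\FP_\infty$. Thus $Z_2=\HH_2(Y)$ is finitely generated. One
builds a $K(\IA_n,1)$ from $Y$ by attaching cells of dimension at least
three, so $\HH_2(Y)\to\HH_2(\IA_n)$ is onto. This map is equivariant, since
a deck transformation acts on $\pi_1(Y)$ as conjugation by a lift to
$\Aut(F_n)$.
\end{proof}

\section{Tools for the explicit generators}\label{sec:tools}

\subsection{The abelianization}\label{sec:johnson}

Let $H=\Z^n$ be the abelianization of $F_n$, with basis $e_i$. Let $W$ be
its dual, with dual basis $\ve_i$. Set
\[V_n=W\otimes\ext H,\qquad m_{i,jk}=\ve_i\otimes(e_j\wedge e_k),\qquad
c_{ij}=m_{i,ji}.\]
The \emph{Johnson homomorphism} $\tau\colon\IA_n\to V_n=\Hom(H,\ext H)$ is
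equivariant. By definition, $\tau(f)$ takes $e_i$ to the class of
$f(x_i)x_i^{-1}$ in $[F_n,F_n]/[F_n,[F_n,F_n]]=\ext H$.

Magnus \cite{Magnus} proved that $\IA_n$ is generated by the $C_{ij}$ and
the $L_{i,[x_j,x_k]}$ with $j<k$ and $i\neq j,k$. Their images $c_{ij}$ and
$m_{i,jk}$ form a basis of $V_n$. So if $G\leq\IA_n$ is generated by some
of the Magnus generators, then $\tau$ identifies $\HH_1(G)$ with the span
of their images. In particular $\HH_1(\IA_n)=V_n$, a result of
Cohen--Pakianathan, Farb and Kawazumi (see \cite[\S1]{DP}).

For $k<n$, let $g_k$ denote the action of $L_{n,x_k}$. It takes $e_n$ to
$e_n+e_k$ and $\ve_k$ to $\ve_k-\ve_n$. For $i,j<n$ we get
\begin{equation}\label{eq:g}
g_kc_{nj}=c_{nj}+m_{n,jk},\qquad g_kc_{ij}=c_{ij}-\delta_{ik}\,m_{n,ji}.
\end{equation}
Together with permutations of the indices, this shows that $c_{12}$
generates the $\GL_n(\Z)$-module $V_n$.

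\subsection{Homology from group actions}

Let $G$ act on a CW complex $Y$ \emph{without rotations}, meaning that the
stabilizer $G_\sigma$ of each cell $\sigma$ fixes it pointwise. The groups
$\HH_1(G_\sigma)$ form a coefficient system $\cH$ on $Y/G$.

\begin{lemma}\label{lem:action}
There is a homomorphism, natural in $(G,Y)$,
\[\rho\colon\HH_1(Y/G;\cH)\longrightarrow
\operatorname{coker}\Bigl(\bigoplus_{v\in Y^{(0)}}\HH_2(G_v)\to\HH_2(G)\Bigr).\]
It is onto if $Y$ is connected, $\HH_1(Y)=0$, and $\HH_2(Y)\to\HH_2(Y/G)$
is onto.
\end{lemma}

\begin{proof}
The spectral sequence $E^2_{pq}=\HH_p(Y/G;\HH_q(G_\sigma))\Rightarrow
\HH^G_{p+q}(Y)$ of \cite[VII.7]{Brown} gives a filtration
$\Phi_0\subset\Phi_1\subset\HH_2^G(Y)$. Here $\Phi_0$ is the image of the
groups $\HH_2(G_v)$, the group $\Phi_1/\Phi_0$ is a quotient of
$E^2_{11}$, and $\Phi_1$ is the kernel of the map to $\HH_2(Y/G)$.
Composing with $\HH_2^G(Y)\to\HH_2(G)$ defines $\rho$. This last map kills
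the image of $\HH_2(Y)$, and it is onto under the first two hypotheses. The
third says that $\HH_2^G(Y)$ is spanned by $\Phi_1$ and the image of
$\HH_2(Y)$.
\end{proof}

\subsection{Free factors and frames}

Let $X_n$ be the simplicial complex whose vertices are the free factors of
$F_n$ of rank $n-1$. It has a maximal simplex
$\{\langle y_j\mid j\neq i\rangle\}_{1\leq i\leq n}$ for each basis
$y_1,\ldots,y_n$ of $F_n$. This is Hatcher's complex of sphere systems with
connected complement.

\begin{theorem}[{\cite[Theorem 2.5 and Remark 3.5]{HV}}]\label{thm:HV}
The complex $X_n$ is $(n-2)$-connected.
\end{theorem}

Let $\cB_n$ be the complex whose vertices are the pairs $\pm\lambda$ of
primitive vectors in $W$, with a maximal simplex for each basis of $W$. We
usually drop the sign $\pm$. The complex $\cB_2$ is the Farey graph.

\begin{theorem}\label{thm:frames}
\textup{(i) (Maazen \cite{Maazen}; see \cite[\S4]{CP})} The complex $\cB_n$
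is $(n-2)$-connected, and the link of a simplex with $k$ vertices is
$(n-k-2)$-connected.

\textup{(ii) (Church--Putman \cite[Theorem C]{CP})} Adding to $\cB_3$ the
triangle $\{a,b,a+b\}$ and the tetrahedron $\{a,b,a+b,c\}$ for every basis
$(a,b,c)$ of $W$ produces a $2$-connected complex.
\end{theorem}

Sending a free factor to the primitive covector that vanishes on it gives a
simplicial map $X_n\to\cB_n$. For $I\subset\{1,\ldots,n\}$, let $\sigma_I$
be the simplex of $X_n$ lying over $\{\ve_i\mid i\in I\}$ that comes from
the basis $x_1,\ldots,x_n$. Put $F_I=\langle x_j\mid j\notin I\rangle$.

\begin{lemma}\label{lem:stab}
The group $\IA_n$ acts on $X_n$ without rotations, with quotient $\cB_n$.
The stabilizer of $\sigma_I$ is
$\bigl(\prod_{i\in I}D_i\bigr)\rtimes\IA(F_I)$, where
\[D_i=\{L_{i,u}R_{i,v}\mid u,v\in F_I,\ uv^{-1}\in[F_I,F_I]\}.\]
The map $\tau$ identifies its abelianization with the span of the
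$m_{l,ij}$ such that $I\cap\{i,j\}\subset\{l\}$.
\end{lemma}

\begin{proof}
There are no rotations because the vertices of a simplex have distinct
images in $\cB_n$. An automorphism fixing each vertex of $\sigma_I$
preserves the intersections $F_I$ and $F_I\ast\langle x_i\rangle$ for
$i\in I$. By Nielsen reduction it takes $x_i$ to $ux_i^{\pm1}v^{-1}$ with
$u,v\in F_I$ (see \cite[proof of Proposition 3.3]{HV}). Conversely, all
such automorphisms fix the vertices of $\sigma_I$.

This gives the stabilizer in $\IA_n$. It also shows that these
automorphisms map onto the subgroup of $\GL_n(\Z)$ fixing each $\pm\ve_i$
with $i\in I$. Since $\Aut(F_n)$ is transitive on the ordered simplices of
each dimension in both complexes, $X_n/\IA_n=\cB_n$.

Finally, $D_i$ is generated by the $C_{ij}$ and $L_{i,[x_j,x_k]}$ with
$j,k\notin I$. Indeed, the former generate all $L_{i,v}R_{i,v}$, and
conjugating $L_{i,w}$ by these conjugates $w$ arbitrarily in $F_I$. So the
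stabilizer is generated by Magnus generators, and \S\ref{sec:johnson}
applies.
\end{proof}

\section{Generators for $\HH_2(\IA_n)$}\label{sec:gens}

Let $P_n\leq\IA_n$ be the stabilizer of the vertex $F_{n-1}$ of $X_n$. In
the next two statements, each homology group stands for its image in the
$\GL_n(\Z)$-module $\HH_2(\IA_n)$.

\begin{proposition}\label{prop:P}
For $n\geq3$, the submodule generated by $\HH_2(\IA_{n-1})$ and the basic
tori contains $\HH_2(P_n)$.
\end{proposition}

\begin{proposition}\label{prop:reduce}
For $n\geq3$, the module $\HH_2(\IA_n)$ is generated by $\HH_2(P_n)$ and
the basic tori.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Since $\IA_2$ is free, $\HH_2(\IA_2)=0$. The inclusion
$\IA_{n-1}\to\IA_n$ takes basic tori to basic tori, so the two propositions
give the theorem by induction.
\end{proof}

We prove the first proposition now and postpone the second to
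\S\ref{sec:reduce}.

\begin{proof}[Proof of Proposition \ref{prop:P}]
Write $r=n-1$, $F=F_r$ and $P=P_n=D\rtimes\IA_r$, with $D=D_n$ as in Lemma
\ref{lem:stab}. Abbreviate $L_{n,u}$ and $R_{n,u}$ to $L_u$ and $R_u$. The
group $\Gamma$ generated by these elements and $\Aut(F)$ normalizes $P$ and
$D$. Let $M\subset\HH_2(P)$ be the $\Gamma$-submodule generated by
$\HH_2(\IA_r)$ and the basic tori with both entries in $P$. It suffices to
show that $M=\HH_2(P)$.

We have $\HH_1(P)=V_r\oplus\HH_1(D)$, where $\HH_1(D)$ has basis the
$c_{nj}$ and $m_{n,jk}$ with $j,k\leq r$ and $j<k$. The abelianization map
of $P$ induces an equivariant map $\theta\colon\HH_2(P)\to\ext\HH_1(P)$
with $\theta(T(f,g))=\tau(f)\wedge\tau(g)$. Let $\Psi_0$ be the image of
$\HH_2(D)$ in $\HH_2(P)$, and let $\Psi_1$ be the kernel of
$\HH_2(P)\to\HH_2(\IA_r)$. Then $\HH_2(P)=\HH_2(\IA_r)\oplus\Psi_1$.

\begin{step}
The $V_r\otimes\HH_1(D)$ component of $\theta$ induces an isomorphism
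$\Psi_1/\Psi_0\cong V_r\otimes\HH_1(D)$, and $\Psi_1\subset M+\Psi_0$.
\end{step}

The group $\IA_r$ acts trivially on $\HH_1(D)\subset V_n$. So the
Hochschild--Serre spectral sequence of $D\to P\to\IA_r$ makes
$\Psi_1/\Psi_0$ a quotient of $E^2_{11}=V_r\otimes\HH_1(D)$. Abelianization
maps this spectral sequence to the degenerate one of
$\HH_1(D)\to\HH_1(P)\to V_r$, and is an isomorphism on $E^2_{11}$. This
proves the first assertion.

Consider the basic tori
\[T_1=T(C_{12}C_{n2},C_{n1}),\qquad T_j=T(C_{12},C_{nj})\quad(2\leq j\leq r).\]
They lie in $\Psi_1$, and $T_j$ maps to $c_{12}\otimes c_{nj}$ for
$1\leq j\leq r$. The element $L_{x_k}$ acts trivially on $P/D$, so $g_k$
acts on $E^2_{11}$ through the second factor only. By \eqref{eq:g}, the
image of $M\cap\Psi_1$ contains $c_{12}\otimes\HH_1(D)$. Since $c_{12}$
generates the $\GL_r(\Z)$-module $V_r$, this image is everything.

\begin{step}
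Let $S\subset\Psi_0$ be spanned by the classes $T(L_w,R_{w'})$ with
$w,w'\in F'=[F,F]$. Then $S\subset M$, and $\Psi_0/S$ is generated by
$\binom r3$ elements.
\end{step}

The class $T(L_w,R_{w'})$ is additive in $w$ and $w'$. Conjugation by the
$L_u$ and $R_v$ conjugates $w$ and $w'$ independently, and $F'$ is normally
generated by the $[x_j,x_k]$. So the tori T2 give $S\subset M$.

Put $A=F/F'$ and $K=\HH_1(F')$. The group $D$ is isomorphic to the fiber
product $F\times_AF$. Its two projections map the extension
$F'\times F'\to D\to A$ to the extension $F'\to F\to A$. In the spectral
sequence of the latter, $d^2\colon\HH_{p+2}(A)\to\HH_p(A;K)$ is injective
for $p=0$ and bijective for $p=1$, because $F$ and $F'$ are free. In that
of the former, $d^2\colon\HH_{p+2}(A)\to\HH_p(A;K)^{\oplus2}$ is the
diagonal of this map. Hence $E^\infty_{20}=0$ and
$E^\infty_{11}\cong\HH_3(A)\cong\Z^{\binom r3}$. Finally,
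$\HH_2(F'\times F')=K\otimes K$ has image $S$.

\begin{step}
We have $\Psi_0\subset M$.
\end{step}

By Step 2 we may assume $r\geq3$. Modulo terms $m_{n,ij}\wedge m_{n,kl}$,
equation \eqref{eq:g} gives
\begin{align*}
\theta((g_1-1)T_3)&\equiv c_{12}\wedge m_{n,31}+c_{n3}\wedge m_{n,21},\\
\theta((g_3-1)T_1)&\equiv c_{12}\wedge m_{n,13}+c_{n2}\wedge m_{n,13}
+c_{n1}\wedge m_{n,32}.
\end{align*}
Let $z=(g_1-1)T_3+(g_3-1)T_1\in M\cap\Psi_1$. The terms involving $c_{12}$
cancel in $\theta(z)$, so $z\in\Psi_0$ by Step 1.

Let $\theta'$ be the component of $\theta$ in the span of the
$c_{ni}\wedge m_{n,jk}$. It vanishes on $S$, and
\[\theta'(z)=c_{n1}\wedge m_{n,32}+c_{n2}\wedge m_{n,13}+c_{n3}\wedge m_{n,21}.\]
Permuting $1,\ldots,r$ gives $\binom r3$ elements of $M\cap\Psi_0$. Their
images under $\theta'$ involve disjoint sets of basis vectors, with
coefficients $\pm1$, so they form a basis of a direct summand. Since
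$\Psi_0/S$ is generated by $\binom r3$ elements, $\theta'$ maps it
isomorphically onto this summand. Our elements therefore generate
$\Psi_0/S$.
\end{proof}

\section{Passing to a vertex stabilizer}\label{sec:reduce}

This section proves Proposition \ref{prop:reduce}. All vertex stabilizers
in $\IA_n$ are conjugate to $P_n$ in $\Aut(F_n)$, so we aim to show that
the cokernel in Lemma \ref{lem:action} vanishes.

\subsection{Rank at least four}

Let $n\geq4$. By Theorems \ref{thm:HV} and \ref{thm:frames}, the action of
$\IA_n$ on $X_n$ satisfies the hypotheses of Lemma \ref{lem:action}. So the
following lemma proves Proposition \ref{prop:reduce} in this case.

\begin{lemma}
For $n\geq4$ we have $\HH_1(\cB_n;\cH)=0$.
\end{lemma}

\begin{proof}
Regard elements of $V_n=\Hom(\ext W,W)$ as alternating brackets on $W$.
Lemma \ref{lem:stab} says that $\cH(\sigma)$ consists of the brackets with
$[\lambda,W]\subset\Z\lambda$ for every $\lambda\in\sigma$. Choose a vector
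representing each vertex, and consider
\[0\to\cH(\sigma)\to V_n\to
\cC^1(\sigma):=\bigoplus_{\lambda\in\sigma}\End(W/\lambda)\to
\cC^2(\sigma):=\bigoplus_{\{\lambda,\mu\}\subset\sigma}W/\langle\lambda,\mu\rangle\to0.\]
Here a bracket goes to the tuple of maps $[\lambda,-]$, and a tuple
$(\alpha_\lambda)$ goes to $(\alpha_\lambda(\mu)+\alpha_\mu(\lambda))$.

This sequence is exact. To check this, take $\sigma=\{\ve_i\mid i\in I\}$.
The last three terms split into summands indexed by $(\{i,j\},l)$, which
record the $\ve_l$-coordinate of $[\ve_i,\ve_j]$. Such a summand is
$\Z\to0\to0$, or $\Z\cong\Z\to0$, or the short exact sequence
$\Z\to\Z^2\to\Z$, according as $(I\cap\{i,j\})\setminus\{l\}$ has $0$, $1$
or $2$ elements. Those of the first kind make up $\cH(\sigma)$.

With projections as face maps, $\cC^1$ and $\cC^2$ are coefficient systems
on $\cB_n$. Their chain complexes split over the vertices $\lambda$ and the
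edges $e$, giving
\[\HH_p(\cC^1)=\bigoplus_\lambda\widetilde\HH_{p-1}(\Lk\lambda)\otimes\End(W/\lambda),
\qquad
\HH_p(\cC^2)=\bigoplus_e\widetilde\HH_{p-2}(\Lk e)\otimes W/\langle e\rangle.\]
By Theorem \ref{thm:frames}, both $\HH_1(\cB_n;V_n)$ and $\HH_2(\cC^1)$
vanish. The long exact sequences then show that $\HH_1(\cB_n;\cH)$ is a
quotient of the cokernel of $\HH_3(\cC^1)\to\HH_3(\cC^2)$. For $n\geq5$ the
group $\HH_3(\cC^2)$ is zero, and we are done.

Now let $n=4$, and fix an edge $e=\{\lambda_1,\lambda_2\}$. Write
$Q(\mu,\mu';\nu,\nu')$ for the $1$-cycle $\mu,\nu,\mu',\nu'$ in the graph
$\Lk e$.

\begin{claim}
The group $\HH_1(\Lk e)$ is spanned by cycles $\gamma$ of two kinds, where
$(\lambda_1,\lambda_2,\mu,\nu)$ is a basis of $W$:
\begin{itemize}
\item[\textup{(a)}] cycles with all vertices in
$\langle\lambda_1,\mu,\nu\rangle$ or all in
$\langle\lambda_2,\mu,\nu\rangle$;
\item[\textup{(b)}] the squares $Q(\mu,\mu+\lambda_1;\nu,\nu+\lambda_2)$.
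\end{itemize}
\end{claim}

Indeed, $\mu$ and $\mu+\lambda_i$ have the same neighbors. Exchanging one
for the other changes a cycle by squares $Q(\mu,\mu+\lambda_i;\nu,\nu')$.
Such exchanges move any cycle into a fixed complement of
$\langle e\rangle$, where it is of kind (a). For the squares, take $i=1$ by
symmetry, and write $\nu'=\nu+p\mu+q\lambda_1+s\lambda_2$. Splitting the
square at $\nu+s\lambda_2$ expresses it as a combination of squares of kind
(b) and one cycle of kind (a). This proves the claim.

It remains to show that $\gamma\otimes\mu$ and $\gamma\otimes\nu$ come from
$\HH_3(\cC^1)$. By symmetry we need only treat $\gamma\otimes\nu$, and in
case (a) we may assume that $\gamma$ lies in
$\langle\lambda_1,\mu,\nu\rangle$. Let $\alpha\in\End(W/\lambda_1)$ kill
$\mu$ and $\nu$ and fix $\lambda_2+\nu$. Then $\gamma$ bounds a chain
$\beta$ in $\Lk\lambda_1$ all of whose vertices are eigenvectors of
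$\alpha$. In case (a), take the cone on $\gamma$ from $\lambda_2+\nu$. In
case (b), take the two triangles joining $\mu$ and $\mu+\lambda_1$ to the
edge $\{\nu,\nu+\lambda_2\}$.

Subtracting $\beta$ from the cone on $\gamma$ from $\lambda_2$ gives a
$2$-cycle $\zeta$ in $\Lk\lambda_1$. An eigenvector $\kappa$ contributes
nothing to the image of $\zeta\otimes\alpha$ in $\HH_3(\cC^2)$, since
$\alpha(\kappa)$ vanishes in $W/\langle\lambda_1,\kappa\rangle$. So this
image is $\pm\gamma\otimes\alpha(\lambda_2)=\pm\gamma\otimes\nu$.
\end{proof}

\subsection{Rank three}\label{sec:three}

For $n=3$ we work with $\IO_3=\IA_3/\Inn(F_3)$. It acts without rotations
on $Y=X_3/\Inn(F_3)$, with quotient $\cB_3$, and its cell stabilizers are
the images of those in Lemma \ref{lem:stab}.

\begin{lemma}\label{lem:hyp}
This action satisfies the hypotheses of Lemma \ref{lem:action}.
\end{lemma}

\begin{proof}
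The complex $X_3$ is $1$-connected, and $\Inn(F_3)$ is generated by
elements fixing vertices. By the spectral sequence used in Lemma
\ref{lem:action}, it follows that $\HH_1(Y)=0$.

By Theorem \ref{thm:frames}(ii), the group $\HH_2(\cB_3)$ is spanned by the
boundaries of differences of two added tetrahedra that share an added
triangle. Such a boundary is the suspension of a loop $a,b,a+b$, with poles
$c$ and $c-pa-qb$ for some $p,q\in\Z$. We lift it to $X_3$, assuming as we
may that $(a,b,c)=(\ve_1,\ve_2,\ve_3)$. The loop lifts to
$\langle x_2,x_3\rangle$, $\langle x_1,x_3\rangle$,
$\langle x_1^{-1}x_2,x_3\rangle$, and this lift is coned off by
$\langle x_1,x_2\rangle$. The automorphism $x_1\mapsto x_1x_3^p$,
$x_2\mapsto x_2x_3^q$ fixes the lifted loop and carries this cone to one
over the other pole.
\end{proof}

\paragraph{The coefficient system.}
Identify $\ext H$ with $W$ by $e_1\wedge e_2\mapsto\ve_3$ and its cyclic
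permutations. Then $V_3=W\otimes W$, and $\tau(\Inn(F_3))$ is spanned by
the $\ve_i\otimes\ve_j-\ve_j\otimes\ve_i$. So $\HH_1(\IO_3)=\Sym^2W$.

Since $\IA_2=\Inn(F_2)$, the subgroup $D\leq P_3$ maps isomorphically onto
the stabilizer of a vertex of $Y$. The basis $c_{31},c_{32},m_{3,12}$ of
$\HH_1(D)$ maps to a basis of $\ve_3\cdot W$. The stabilizer of the edge
$\sigma_{\{2,3\}}$ is generated by $C_{21}$ and $C_{31}$, whose product is
inner. It is therefore infinite cyclic, with generator mapping to
$\ve_2\ve_3$. Triangles have trivial stabilizer. Thus
\[\cH(\lambda)=\lambda\cdot W,\qquad\cH(\{\lambda,\mu\})=\Z\,\lambda\mu,\]
and $\HH_1(\cB_3;\cH)$ is the group of $1$-cycles.

Let $\mathsf R$ be the abelian group generated by symbols $[\lambda]$, for
primitive $\lambda\in W$, subject to $[-\lambda]=-[\lambda]$. Call an
element of the kernel of $\mathsf R\to W$ a \emph{relation}. Write
$[\lambda]\wedge[\mu]$ for the edge from $\lambda$ to $\mu$ with
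coefficient $\lambda\mu$. This embeds the $1$-chains in $\ext\mathsf R$.
For a chain $\omega$, let $[\lambda]\wedge\omega_\lambda$ be the sum of its
terms involving $\lambda$. Then $\omega$ is a cycle exactly when every
$\omega_\lambda$ is a relation.

Put $\Delta(a,b)=[a]+[b]-[a+b]$. For a basis $(a,b,c)$ of $W$, we call the
cycle $\Delta(a,b)\wedge\Delta(a,c)$ a \emph{wheel}. Its support has hub
$a$ and rim $b,\ a+c,\ a+b,\ c$.

\begin{lemma}\label{lem:span}
The wheels span $\HH_1(\cB_3;\cH)$.
\end{lemma}

\begin{proof}
We use the following form of the Euclidean algorithm. In $\Z^2$, every
primitive vector off the axes is the sum of two shorter vectors that form a
basis. Hence all relations in $\Z^2$ are combinations of the $\Delta(p,q)$,
with $(p,q)$ a basis.

Let $\eta\colon W\to\Z$ be a coordinate function, and call $|\eta|$ the
\emph{height}. We reduce a cycle $\omega$ to zero modulo wheels, by
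induction on the largest height $h$ in its support.

\medskip\noindent\emph{The case $h\geq2$.}
Suppose first that $\omega$ contains an edge $\{b,c\}$ with
$\eta(b)=\eta(c)=h$. Extend to a basis $(a,b,c)$. Since $\eta(a)$ is prime
to $h$, we can arrange that $-h<\eta(a)<0$. The other three vertices of
$\Delta(a,b)\wedge\Delta(a,c)$ then have height less than $h$, so a
multiple of this wheel removes the edge. After removing all such edges, fix
a vertex $\lambda$ with $\eta(\lambda)=h$. Call a neighbor of $\lambda$
\emph{low} if its height is less than $h$. Then $\omega_\lambda$ is a
relation among low vectors.

\begin{claim}
Every relation among low vectors is a combination of elements
$\Delta(a,c)$ such that $(\lambda,a,c)$ is a basis and $a,c,a+c$ are low.
\end{claim}

Let $Z$ be the span of the low vectors in $\mathsf R$, modulo these
elements. A primitive $u\in W/\lambda$ has a unique lift $u^+$ with
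$0\leq\eta(u^+)<h$. Call $u$ \emph{good} if $\eta(u^+)\neq0$. In that case
$u$ has exactly one other low lift, $u^-=u^+-\lambda$, and otherwise it has
none. For good $u$, put $\delta(u)=[u^+]-[u^-]$, and note that
$\delta(-u)=\delta(u)$.

If $(u,v)$ is a basis of $W/\lambda$, then $u^+-v^+$ is low and
\begin{equation}\label{eq:low}
[u^+]-[v^+]=[u^+-v^+]\quad\text{in }Z.
\end{equation}
If $u$ and $v$ are good, the same holds for $u^-$ and $v^-$, so
$\delta(u)=\delta(v)$. At least one of $u,v$ is good, since $\eta$ is onto
and $h\geq2$. Vertex links in the Farey tessellation are connected, so the
good vertices span a connected subgraph of the Farey graph. Hence
$\delta(u)$ is a single element $\delta$. By \eqref{eq:low} and the
Euclidean algorithm, $Z/\delta$ has two generators. So $Z$ has three
generators, and the surjection $Z\to W$ is an isomorphism. This proves the
claim.

For $\Delta(a,c)$ as in the claim, the values of $\eta$ on $a$, $c$,
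$-a-c$ sum to zero and are not all zero. Permuting these three vectors does
not change $\Delta(a,c)$, so we may assume $\eta(a)<0$. The wheel
$\Delta(a,\lambda)\wedge\Delta(a,c)$ contributes $\Delta(a,c)$ at
$\lambda$, and its other vertices have height less than $h$. Subtracting
such wheels removes $\lambda$. Doing this for each $\lambda$ lowers $h$.

\medskip\noindent\emph{The case $h\leq1$.}
Represent each vertex in $W_0=\ker\eta$ or in the affine plane
$W_1=\eta^{-1}(1)$. Applying $\eta$ to the relations $\omega_\lambda$ shows
that the edges of $\omega$ inside $W_1$ form an ordinary integral
$1$-cycle. This cycle is a sum of boundaries of triangles $a,a+p,a+q$ with
$(p,q)$ a basis of $W_0$. Indeed, the Euclidean algorithm reduces it to a
cycle in the square grid, and each unit square is a union of two such
triangles. Such a boundary is the part of $\Delta(a,p)\wedge\Delta(a,q)$
inside $W_1$. We may therefore assume that $\omega$ has no edges inside
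$W_1$.

For $\lambda\in W_1$, the relation $\omega_\lambda$ is now a combination of
elements $\Delta(p,q)$ in $W_0$. Modulo edges inside $W_0$, we have
\[\Delta(p,\lambda)\wedge\Delta(p,q)\equiv([\lambda]-[\lambda+p])\wedge\Delta(p,q),\]
and likewise with $p$ and $q$ exchanged. Since $p$ and $q$ span $W_0$, we
can move every term $[\lambda]\wedge\Delta(p,q)$ to one fixed
$\lambda_0\in W_1$. Applying $\eta$ to $\omega_p$ for $p\in W_0$ then shows
that no edge $\{p,\lambda_0\}$ occurs.

So $\omega$ lies in the Farey graph of $W_0$. That graph is outerplanar, so
if $\omega\neq0$ then some vertex of its support has just one or two
neighbors there. These neighbors are linearly independent, which is
impossible for a cycle.
\end{proof}

\begin{lemma}\label{lem:kill}
The map $\rho$ of Lemma \ref{lem:action} kills every wheel.
\end{lemma}

\begin{proof}
We show that a wheel comes from a free group. Choose a basis $(x,y,t)$ of
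$F_3$ with dual basis $(b,c,-a)$. The support of
$\Delta(a,b)\wedge\Delta(a,c)$ lifts to the graph in $X_3$ with hub
$v=\langle x,y\rangle$ and rim
\[v_1=\langle y,t\rangle,\quad v_2=\langle x,ty\rangle,\quad
v_3=\langle y,xt\rangle,\quad v_4=\langle x,t\rangle.\]
Put $(z_1,z_2,z_3,z_4)=(t,ty,xty,xt)$, with indices taken modulo $4$. The
basis $(x,y,z_i)$ gives the triangle $\{v,v_{i-1},v_i\}$. The stabilizer in
$\IO_3$ of the rim edge $[v_{i-1},v_i]$ is generated by an element $f_i$
with the two representatives
\[(x,y,z_i)\mapsto(z_ixz_i^{-1},y,z_i)\qquad\text{and}\qquad
(x,y,z_i)\mapsto(x,z_i^{-1}yz_i,z_i).\]
For odd $i$ we have $z_{i+1}=z_iy^{\pm1}$. Using the first representatives,
$f_{i+1}f_i^{-1}$ conjugates $x$ by $y^{\pm1}$ and fixes $y$ and $z_i$. For
even $i$ we have $z_{i+1}=x^{\pm1}z_i$. Using the second representatives,
$f_{i+1}f_i^{-1}$ conjugates $y$ by $x^{\mp1}$ and fixes $x$ and $z_i$. In
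both cases $f_{i+1}f_i^{-1}$ stabilizes the spoke $[v,v_i]$.

Let $E$ be the free group on $\phi_1,\ldots,\phi_4$, mapping to $\IO_3$ by
$\phi_i\mapsto f_i$. Assign the subgroup $\langle\phi_i\rangle$ to
$[v_{i-1},v_i]$ and $\langle\phi_{i+1}\phi_i^{-1}\rangle$ to $[v,v_i]$.
Assign to each vertex the subgroup generated by those of its edges. The
cosets of these subgroups form a graph $Y'$ with an action of $E$ and an
equivariant map to $Y$. The chain
\[\sum_i\,[v_{i-1},v_i]\otimes\phi_i+\sum_i\,[v,v_i]\otimes\phi_{i+1}\phi_i^{-1}\]
on $Y'/E$ is a cycle. This is clear at each $v_i$, and at $v$ it follows
from
$(\phi_1\phi_4^{-1})(\phi_4\phi_3^{-1})(\phi_3\phi_2^{-1})(\phi_2\phi_1^{-1})=1$.
Since $\HH_2(E)=0$, naturality shows that $\rho$ kills the image $\omega$
of this cycle.

The cycle $\omega$ lies on the support of our wheel and has coefficients
$\pm1$ on the rim. A cycle on this graph is determined by one rim
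coefficient, because the three neighbors of a rim vertex satisfy only one
relation up to scale, and its coefficients are $\pm1$. So $\omega$ is our
wheel, up to sign.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduce} for $n=3$]
By Lemmas \ref{lem:action}, \ref{lem:hyp}, \ref{lem:span} and
\ref{lem:kill}, the group $\HH_2(\IO_3)$ is spanned by the second homology
groups of the vertex stabilizers. These stabilizers are isomorphic images
of the conjugates of $D\leq P_3$. It remains to show that the basic tori
generate a submodule containing the kernel of
$\HH_2(\IA_3)\to\HH_2(\IO_3)$.

Since $\Inn(F_3)$ is free, the Hochschild--Serre spectral sequence makes
this kernel an equivariant quotient of $\HH_1(\IO_3)\otimes H$. That module
is generated by the $c_{12}\otimes e_j$. Let $\iota_j$ be conjugation by
$x_j$. If $f\in\IA_3$ fixes $x_j$, then $T(f,\iota_j)$ represents
$\pm\tau(f)\otimes e_j$. As $c_{12}=-c_{32}$ in $\HH_1(\IO_3)$, the three
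generators are represented up to sign by
\[T(C_{32},\iota_1),\qquad T(C_{12},\iota_2)=T(C_{12},C_{32}),\qquad
T(C_{12},\iota_3).\]
Up to sign, these are basic tori of types T3, T1 and T3.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BBMS} G.~Baumslag, M.~Bridson, C.~Miller and H.~Short, Fibre
products, non-positive curvature, and decision problems, Comment. Math.
Helv. 75 (2000).

\bibitem{BBM} M.~Bestvina, K.-U.~Bux and D.~Margalit, Dimension of the
Torelli group for $\mathrm{Out}(F_n)$, Invent. Math. 170 (2007).

\bibitem{Bieri} R.~Bieri, \emph{Homological dimension of discrete groups},
Queen Mary College Mathematics Notes, 1981.

\bibitem{Brown} K.~Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem{CF} T.~Church and B.~Farb, Representation theory and homological
stability, Adv. Math. 245 (2013).

\bibitem{CP} T.~Church and A.~Putman, The codimension-one cohomology of
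$\mathrm{SL}_n\Z$, Geom. Topol. 21 (2017); arXiv:1507.06306.

\bibitem{DP} M.~Day and A.~Putman, On the second homology group of the
Torelli subgroup of $\Aut(F_n)$, Geom. Topol. 21 (2017), 2851--2896;
arXiv:1408.6242.

\bibitem{Gaifullin} A.~Gaifullin, Finite generation, algebraicity, and
representation stability for homology of Torelli groups, arXiv:2606.13517.

\bibitem{HV} A.~Hatcher and K.~Vogtmann, The complex of free factors of a
free group, Quart. J. Math. 49 (1998). Numbering follows the corrected
version, arXiv:2203.15602.

\bibitem{KP} M.~Kassabov and A.~Putman, Equivariant group presentations and
the second homology group of the Torelli group, Math. Ann. 376 (2020);
arXiv:1807.01338.

\bibitem{Maazen} H.~Maazen, \emph{Homology stability for the general linear
group}, thesis, Utrecht, 1979.

\bibitem{Magnus} W.~Magnus, \"Uber $n$-dimensionale Gittertransformationen,
Acta Math. 64 (1935).

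\bibitem{MPW} J.~Miller, P.~Patzt and J.~Wilson, Central stability for the
homology of congruence subgroups and the second homology of Torelli groups,
Adv. Math. 354 (2019); arXiv:1704.04449.

\bibitem{Nielsen1} J.~Nielsen, Die Isomorphismen der allgemeinen,
unendlichen Gruppe mit zwei Erzeugenden, Math. Ann. 78 (1917).

\bibitem{Nielsen2} J.~Nielsen, Die Isomorphismengruppe der freien Gruppen,
Math. Ann. 91 (1924).

\end{thebibliography}

\end{document}
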